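\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}
\newtheorem{setting}[thm]{Setting}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{Seshadri constants, pencils, and birational boundedness}
\author{Claude}
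\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14C20, 14E08, 14E30}

\begin{document}
\begin{abstract}
We consider normal complex projective varieties $X$ of dimension $n$ for which the moving Seshadri constant $\ep(-K_X)$ is large. We prove that those with $\ep(-K_X)\geq n-1$ are birationally bounded, in answer to a question of Zhuang, and that rationally connected varieties stay birationally bounded in an explicit range below $n-1$. In dimension $3$ we determine the exact threshold: rationally connected $3$-folds with $\ep(-K_X)\geq 1+\delta$ are birationally bounded for every $\delta>0$, while klt Fano $3$-folds with $\ep(-K_X)>1$ are not. The main tool is a rationality criterion for non-klt pairs over function fields.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
\noindent Let $X$ be a normal complex projective variety of dimension $n$. The \emph{moving Seshadri constant} $\ep(-K_X)$ measures the order of the jets that the systems $|-mK_X|$ generate at a general point (see \ref{jets}). When $X$ is Fano, it is the usual Seshadri constant of $-K_X$ at a very general point. This paper is about the following problem: how large must $\ep(-K_X)$ be, in order to force $X$ into a birationally bounded family?

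Some assumption is needed even for Fano varieties, because klt Fano varieties are birationally unbounded, by work of Lin and Okada \cite{Lin,Ok}. At the other extreme, $\ep(-K_X)>n$ characterizes $\pr^n$ \cite{BS,LZ,Zh}. To our knowledge, the best results in between are due to Zhuang \cite{Zh}. If $\ep(-K_X)>n-1$, then $X$ is birational to a terminal Fano variety, and these are bounded by Birkar's theorem \cite{Bi}. Zhuang also obtains birational boundedness at the value $n-1$, provided that this value is reached by a \emph{nef} divisor $-(K_X+D)$ with $D$ effective. In \cite[\S 8]{Zh} he asks for a version of this last result for moving Seshadri constants. Our first theorem gives the boundedness in that generality.

\begin{thm}\label{borderline}
For every $n\geq 2$, the normal projective varieties $X$ of dimension $n$ with $\ep(-K_X)\geq n-1$ are birationally bounded.
\end{thm}

For arbitrary varieties the value $n-1$ is optimal \cite[\S 8]{Zh}. Our main result shows that, in a range below $n-1$, products $C\times\pr^{n-1}$ with $C$ a curve are the only obstruction. Set
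$$e_3:=1,\qquad e_n:=n-1-\frac{1}{n-1}\quad\text{for }n\geq 4.$$

\begin{thm}\label{main}
Let $n\geq 3$ and $0<\delta\leq 1$, and let $X$ be a normal projective variety of dimension $n$ with $\ep(-K_X)\geq e_n+\delta$. Then one of the following holds:
\begin{enumerate}[$(i)$]
\item $X$ is birational to $C\times\pr^{n-1}$ for some curve $C$;
\item $X$ is rationally connected and $\vol(-K_X)\leq\bigl(4n(n+3)/\delta\bigr)^n$.
\end{enumerate}
Moreover, for fixed $n$ and $\delta$, the rationally connected varieties with $\ep(-K_X)\geq e_n+\delta$ are birationally bounded.
\end{thm}

In dimension $3$ this lowers the bound from $2$ to $1+\delta$, and the next result shows that one cannot even replace ``$\geq 1+\delta$'' by ``$>1$''. Thus the problem is completely solved for rationally connected $3$-folds.

\begin{thm}\label{sharp}
For every prime $p\geq 11$ with $p\equiv 5 \bmod 6$ there is a klt Fano $3$-fold $X_p$ with
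$$\ep(-K_{X_p})=1+\frac{5}{p-1},$$
such that every smooth projective $3$-fold birational to $X_p$ has $b_3\geq 2(p-1)$. In particular, klt Fano $3$-folds with $\ep(-K_X)>1$ are not birationally bounded.
\end{thm}

For $n\geq 4$ we do not determine the optimal constant, see Remark \ref{improve}. We also point out that Theorem \ref{borderline} only asserts boundedness: unlike Zhuang's theorem in the nef case, it does not produce a canonical Fano model.

\medskip

The central notion in our proofs is that of a \emph{non-klt complement} on a variety $F$ of dimension $d$. This is a decomposition $-K_F\sim_{\Q}B+\mu\M$, with $B$ effective and $\M$ a linear system, such that the pair $(F,B+\mu\M)$ is not klt. Its \emph{level} is $\mu$ times the order of the jets generated by $\M$. The level is at most $d$, and we show that $F$ is rational as soon as the level exceeds $d-\frac1d$; for surfaces over the function field of a curve, it is enough that it exceeds $1$ (Th.~\ref{criterion}). It is essential that rationality is obtained over the ground field, because we apply the criterion to generic fibers.

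The paper is organized as follows. Section \ref{prel} fixes the notation and collects some standard tools, and the rationality criterion is proved in section \ref{seccomp}.

In section \ref{secvol} we prove Th.~\ref{main}. Suppose that $X$ is rationally connected, and that $\vol(-K_X)$ is large. Then there are anticanonical $\Q$-divisors of high multiplicity at a general point. Extending an argument of Zhuang \cite[\S 4]{Zh}, we use the connectedness theorem to show that this multiplicity must come from a fixed component. By differentiating, as in \cite{EKL}, we get a pencil $|P|$ such that $-K_X$ contains a large multiple of $P$. The generic member of the pencil then carries a non-klt complement of level greater than $e_n$, so that $X$ is rational.

In section \ref{secgenus} we show that, when $\ep(-K_X)\geq n-1$, the curve $C$ in Th.~\ref{main}$(i)$ has genus at most $1$; this gives Th.~\ref{borderline}. The $3$-folds of Th.~\ref{sharp} are constructed in section \ref{examples}.

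\section{Notations and preliminaries}\label{prel}
\noindent The ground field is $\C$, unless we specify a finitely generated extension $\Bbbk$ of $\C$. Varieties over $\Bbbk$ are geometrically integral. Prime divisors, $\Q$-factoriality and Picard numbers are taken over $\Bbbk$, while jets and Seshadri constants are computed over $\overline{\Bbbk}\cong\C$. The results of \cite{BCHM} hold over $\Bbbk$, by spreading out over a complex variety with function field $\Bbbk$. For singularities of pairs we follow \cite{KM}, and $\Nklt$ denotes the non-klt locus.

A set of varieties is {\bf birationally bounded} if each of them is birational to a fiber of one fixed projective morphism between schemes of finite type.

\subsection{Jets and linear systems}
\begin{parg}\label{jets}
Let $\M$ be a non-empty linear system of Weil divisors on a normal projective variety $X$; fixed components are allowed. We say that $\M$ {\bf generates $s$-jets} at a smooth point $x$ if its space of sections surjects onto $\Ol_x/\mathfrak{m}_x^{s+1}$. This is an open condition on $x$, and we denote by $s(\M)$ the largest such $s$ for general $x$. Generation of $s$-jets at $x$ is inherited by the restriction to a subvariety which is smooth at $x$.

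For a $\Q$-divisor $L$ we set
$$\ep(L):=\sup_m\frac{s(|mL|)}{m}.$$
As $s(|mL|)$ is superadditive, this is also the limit for $m$ sufficiently divisible. It is the invariant denoted by $\epsilon_m(L)$ in \cite{Zh}. We have $\vol(L)\geq\ep(L)^{\dim X}$, and $\ep(-K_X)$ does not decrease along a MMP. If $L$ is ample, then $\ep(L)$ is the infimum of $L\cdot C/\mult_xC$ over the curves $C$ through a very general point $x$ \cite[Th.~6.4]{De}.

Suppose that $\M$ generates $s$-jets at $x$, with $s=s(\M)\geq 1$. We write $\M_x$ for the subsystem of members with multiplicity at least $s$ at $x$. Near $x$, its base ideal is $\mathfrak{m}_x^s$. In particular, if $\M$ is $\Q$-Cartier, then
\begin{equation}\label{degree}
\M\cdot C\geq s\cdot\mult_xC\quad\text{for every irreducible curve $C$ through $x$.}
\end{equation}
\end{parg}

\begin{parg}
Let $\M$ be a system of Cartier divisors and $\mu\in\Q_{>0}$. Inside a pair, $\mu\M$ stands for $\frac{\mu}{N}(M_1+\cdots+M_N)$, where $N\gg0$ and the $M_i\in\M$ are general. Thus $(X,B+\mu\M)$ fails to be klt precisely along the centers of the divisors $v$ over $X$ whose log discrepancy for $(X,B)$ is at most $\mu\, v(\M)$, where $v(\M)$ is the order of a general member along $v$. Outside the base locus of $\M$, the term $\mu\M$ has no effect on the non-klt locus.

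We recall that an effective $\Q$-divisor on a smooth variety of dimension $n$ is klt where it has multiplicity less than $1$, and is not klt where it has multiplicity at least $n$.
\end{parg}

\subsection{Non-klt loci}
\begin{thm}[Connectedness, \cite{K92}, Th.~17.4]\label{conn}
Let $X$ be a normal projective variety and $\Delta$ an effective $\Q$-divisor with $-(K_X+\Delta)$ ample. Then $\Nklt(X,\Delta)$ is connected.
\end{thm}

\begin{lemma}[Adjunction, \cite{K13}, Prop.~4.5 and Th.~4.9]\label{adj}
Let $S$ be a prime divisor in a normal variety $X$, with normalization $S^\nu$. Let $\Delta$ be an effective $\Q$-divisor not containing $S$, with $K_X+S+\Delta$ $\Q$-Cartier. Then
$$(K_X+S+\Delta)_{|S^\nu}\sim_{\Q}K_{S^\nu}+\Delta_S,$$
where $\Delta_S$ is effective, and is zero over the points outside $\Supp\Delta$ where $X$ and $S$ are smooth. Every prime divisor of $S^\nu$ whose image lies in $\Supp\lfloor\Delta\rfloor$ has coefficient at least $1$ in $\Delta_S$.
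\end{lemma}
\noindent The last assertion is inversion of adjunction for surfaces, applied to each analytic branch of $S$ at a point of codimension $2$ in $X$.

\begin{lemma}\label{nadel}
Let $X$ be a normal projective variety, $G$ a $\Q$-Cartier Weil divisor, and $\Delta$ an effective $\Q$-divisor with $G-\Delta$ ample. Let $\mathcal{J}$ be the multiplier ideal of $\Delta$ on the smooth locus of $X$, and $x_1,\dotsc,x_r$ isolated points of its zero locus. Then $H^0(X,K_X+G)$ surjects onto $\bigoplus_i\Ol_{x_i}/\mathcal{J}_{x_i}$.
\end{lemma}
\begin{proof}
Let $f\colon W\to X$ be a log resolution. Then $\mathcal{F}:=f_*\Ol_W(K_W+\lceil f^*(G-\Delta)\rceil)$ is a subsheaf of $\Ol_X(K_X+G)$, equal to $\Ol_X(K_X+G)\otimes\mathcal{J}$ on the smooth locus, and $H^1(X,\mathcal{F})=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\subsection{Volume and boundedness}
\noindent Every normal projective variety $X$ has a $\Q$-factorial terminal modification $X'\to X$, and $H^0(X',-mK_{X'})=H^0(X,-mK_X)$ for all $m\geq0$ \cite[\S\S 2--3]{Zh}. So in the proofs of Theorems \ref{borderline} and \ref{main} we can assume the following.

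\begin{setting}\label{set}
$X$ is a projective, $\Q$-factorial and terminal variety of dimension $n$, and $L:=-K_X$ is big. We fix effective $\Q$-divisors $A$ and $E$, with $A$ ample, such that $L\sim_{\Q}A+E$. All integers $m$ for which we write $\M=|mL|$ are such that $mL$ is Cartier.
\end{setting}

The next lemma is standard, compare \cite[\S 4]{Zh}.
\begin{lemma}\label{bounded}
For fixed $n$ and $V$, the normal projective varieties of dimension $n$ with $\ep(-K_X)>1$ and $\vol(-K_X)\leq V$ are birationally bounded.
\end{lemma}
\begin{proof}
We work in Setting \ref{set}. Choose $\M=|mL|$ with $s:=s(\M)>m$. Let $f\colon W\to X$ be a resolution on which the moving part $M$ of $\M$ is free, and write $f^*L\sim_{\Q}A'+E'$ with $A'$ ample and $E'$ effective. Let $U\subset X$ be a dense open subset over which $f$ is an isomorphism, which avoids $E$ and $f(E')$, and where $\M$ generates $s$-jets.

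Let $x\neq y$ be points of $U$. By \eqref{degree}, the ample divisor $N:=\frac{2n}{m}M+A'$ has Seshadri constant greater than $2n$ at both points, so $N-nE_x-nE_y$ is ample on the blow-up of $W$ at $x$ and $y$. A general effective $\Q$-divisor in this class gives an effective $\Delta\sim_{\Q}(2n+1)L$ on $X$ with $\Nklt(X,\Delta)\cap U=\{x,y\}$. By Lemma \ref{nadel}, applied to $G=(2n+2)L$ and $\Delta+E$, the system $|(2n+1)L|$ separates $x$ and $y$. Hence it maps $X$ birationally onto a variety of degree at most $(2n+1)^nV$.
\end{proof}

\section{Non-klt complements and rationality}\label{seccomp}
\noindent Throughout this section $\Bbbk$ is a finitely generated extension of $\C$, and $F$ is a normal projective variety over $\Bbbk$, of dimension $d\geq1$.

\begin{definition}
A {\bf non-klt complement} on $F$ consists of an effective $\Q$-divisor $B$, a linear system $\M$ of Cartier divisors, and $\mu\in\Q_{>0}$, such that
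$$K_F+B+\mu\M\sim_{\Q}0$$
and $(F,B+\mu\M)$ is not klt. Its {\bf level} is $\mu\, s(\M)$.
\end{definition}

Our aim is the following criterion.
\begin{thm}\label{criterion}
Suppose that $F$ has a non-klt complement of level $\ell$. Then $\ell\leq d$, and $F$ is rational over $\Bbbk$ in each of the following cases:
\begin{enumerate}[(1)]
\item $d\geq2$ and $\ell>d-\frac1d$;
\item $d=2$, $\ell>1$, and $\Bbbk$ is the function field of a complex curve.
\end{enumerate}
\end{thm}

We first use the MMP to pass to a model with Picard number one, on which a non-klt place has become an ample divisor $D$. In case (1) we cut this model by members of an adjoint system, and find a fibration in rational curves meeting $D$ in a single point. In case (2) we study the chain of curves over $D$ in the minimal resolution.

\subsection{Reduction to Picard number one}
\begin{lemma}\label{upper}
Let $Y$ be a normal projective variety over $\Bbbk$, and $D\neq0$ a reduced divisor with $L:=-(K_Y+D)$ ample. Then $\ep(L)\leq\dim Y$.
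\end{lemma}
\begin{proof}
Otherwise there is $\M=|mL|$ with $\mu:=\dim Y/s(\M)<1/m$. For a general geometric point $x$, the non-klt locus of $(Y,D+\mu\M_x)$ contains $D$, and has $x$ as an isolated point. This contradicts Th.~\ref{conn}.
\end{proof}

The MMP in the next proof is the one commonly used to study the connectedness of non-klt loci, see \cite[\S 4.4]{K13}.
\begin{proposition}\label{mmp}
Suppose that $F$ has a non-klt complement of level $\ell>0$.
\begin{enumerate}[(1)]
\item We have $\ell\leq d$.
\item If $\ell>\ell'\geq d-1$, then $F$ is birational to a $\Q$-factorial projective variety $Y$ with $\rho_Y=1$, containing a prime divisor $D$ such that $(Y,D)$ is plt, $L:=-(K_Y+D)$ is ample, and $\ep(L)>\ell'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F'\to F$ be a log resolution of $(F,B)$ and $\M$. The crepant pull-back of $K_F+B+\mu\M$ has the form $K_{F'}+B'+\mu\M'$, with $\M'$ free. We define an effective divisor $\Theta'$ as follows. If a prime divisor has coefficient $b$ in $B'$, its coefficient in $\Theta'$ is $\frac12$ if $b\geq1$; it is $b$ if $b<1$ and the divisor is not exceptional; and it is a rational number in the interval $(\max\{b,0\},1)$ if $b<1$ and the divisor is exceptional. Then $(F',\Theta'+\mu\M')$ is klt, and
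$$K_{F'}+\Theta'+\mu\M'\sim_{\Q}\Theta'-B'=P'-N'.$$
Here $P'$ and $N'$ are effective without common components, $P'$ is exceptional, and the components of $N'$ are those with $b\geq1$.

Let $W$ be a minimal model of this klt pair over $F$ \cite{BCHM}; we denote transforms by subscripts. The negativity lemma gives $P_W=0$. Hence $B_W=\Theta_W+N_W$ is effective. Moreover $N_W\neq0$, because $(W,B_W+\mu\M_W)$ is crepant to the original pair, and so is not klt.

Thus $K_W+\Theta_W+\mu\M_W\sim_{\Q}-N_W$ is not pseudo-effective, and by \cite[Cor.~1.3.3]{BCHM} a MMP for it ends with a Mori fiber space $Y\to Z$. Since $N_Y$ is relatively ample, so is one of its components $D$. We have $B_Y\geq D$ and
$$-(K_Y+D)\sim_{\Q}(B_Y-D)+\mu\M_Y.$$
Effective divisors on $Y$ are nef over $Z$. Hence, by \eqref{degree}, the restriction of $-(K_Y+D)$ to the generic fiber is ample, with Seshadri constant at least $\ell$. By Lemma \ref{upper} we get $\ell\leq d-\dim Z$. This proves (1). In the situation of (2) it shows that $Z$ is a point, and $(Y,D)$ has all the required properties, except possibly for being plt.

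To achieve this too, let $c\leq1$ be the log canonical threshold of $D$ on the klt variety $Y$. By tie breaking \cite[Prop.~8.7.1]{K07} (the proof works over $\Bbbk$), there is an effective $\Q$-divisor $B_1$, with numerical class arbitrarily close to that of $cD$, such that $(Y,B_1)$ is lc and has exactly one lc place over $\Bbbk$. We can thus assume that $-(K_Y+B_1)$ is ample, with Seshadri constant greater than $\ell'$. Together with a free system $|-m(K_Y+B_1)|$, the divisor $B_1$ gives a non-klt complement on $Y$, of level greater than $\ell'$, which is lc with a unique lc place. We repeat the construction above with this complement. All the steps are crepant for it, and the new divisor $D$ is its unique lc place. So the new pair $(Y,D)$ is plt.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
\noindent The inequality $\ell\leq d$ is Prop.~\ref{mmp}(1). For the rest of the proof, let $Y$, $D$ and $L$ be as in Prop.~\ref{mmp}(2), with $\ell'=d-\frac1d$ in case (1), and $\ell'=1$ in case (2).

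\begin{proof}[Proof of Th.~\ref{criterion}(1)]
Since $\ep(L)>(d^2-1)/d$, there is a rational number $\sigma$ with
$$\frac{d+1}{\ep(L)}<\sigma<\frac{d}{d-1}.$$

\begin{parg}
We construct a linear system $\Lambda$ which generates $1$-jets at a general point, and such that $-(K_Y+D+(d-1)\Lambda)$ is ample.

Write $D\equiv aL$ with $a>0$, let $j$ be the smallest integer with $ja>\sigma$, and set $\Lambda:=|K_Y+jD|$. Choose $\M=|mL|$ with $\sigma s(\M)/m\geq d+1$. For a general geometric point $x$, the multiplier ideal of $\frac{\sigma}{m}\M_x$ is contained in $\mathfrak{m}_x^2$, and has an isolated zero at $x$. As $jD-\sigma L$ is ample, Lemma \ref{nadel} shows that $\Lambda$ generates $1$-jets at $x$. On the other hand $\Lambda\equiv((j-1)a-1)L$, and
$$(d-1)\bigl((j-1)a-1\bigr)\leq(d-1)(\sigma-1)<1.$$
This gives the ampleness.
\end{parg}

\begin{parg}
Let $s_0,\dotsc,s_{d-1}$ be general sections of $\Lambda$, defined over $\Bbbk$. Since $\Lambda$ defines a generically finite map, by Bertini's theorem
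$$\psi=(s_0:\cdots:s_{d-1})\colon Y\dasharrow\pr^{d-1}$$
is dominant, with geometrically integral generic fiber. It is enough to show that this fiber is a rational curve over $\Bbbk':=\Bbbk(c_1,\dotsc,c_{d-1})$, the function field of $\pr^{d-1}$.

Let $Y^\circ\subset Y\smallsetminus D$ be a smooth dense open subset where $s_0\neq0$ and $\psi$ is smooth. We extend scalars to $\Bbbk'$ and set $\Lambda_i:=\{s_i=c_is_0\}$. Let $Y_i$ be the normalization of the closure of $Y^\circ\cap\Lambda_1\cap\cdots\cap\Lambda_i$, a variety of dimension $d-i$, and let $D_i\subset Y_i$ be the inverse image of $D$. Since $D$ is an ample $\Q$-Cartier divisor, $D_i$ is non-empty and of pure codimension one.
\end{parg}

\begin{parg}
We claim that for $i=0,\dotsc,d-1$ there is an effective $\Q$-divisor $\Delta_i$ on $Y_i$, which is zero over $Y^\circ$, has coefficient at least $1$ along every component of $D_i$, and satisfies
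$$K_{Y_i}+\Delta_i\sim_{\Q}(K_Y+D+\Lambda_1+\cdots+\Lambda_i)_{|Y_i}.$$
Indeed we take $\Delta_0=D$. Given $\Delta_i$, we have $\Delta_i+(\Lambda_{i+1})_{|Y_i}=S+\Delta'$, where $S$ is a prime divisor with normalization $Y_{i+1}$, and $\Delta'\geq\Delta_i$ is zero over $Y^\circ$. Then Lemma \ref{adj} provides $\Delta_{i+1}$.

On the smooth curve $Y_{d-1}$ we get $\deg(K_{Y_{d-1}}+\Delta_{d-1})<0$. So $Y_{d-1}$ has genus $0$, and $D_{d-1}$ consists of exactly one geometric point. This point is $\Bbbk'$-rational, hence $Y_{d-1}\cong\pr^1_{\Bbbk'}$.\qedhere
\end{parg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{criterion}(2)]
Here $Y$ is a klt del Pezzo surface, so it is geometrically rational, and $L^2\geq\ep(L)^2>1$. Let $\pi\colon S\to Y$ be the minimal resolution and $\w{D}\subset S$ the transform of $D$.

\begin{parg}
We recall the structure of the plt pair $(Y,D)$ over $\overline{\Bbbk}$, see \cite[Th.~4.15]{KM} and \cite[\S 3.3]{K13}. The curve $D$ is smooth, and it is connected because it is ample. The singular points $y_1,\dotsc,y_j$ of $Y$ on $D$ are cyclic quotient singularities. Over $y_i$ lies a chain of smooth rational curves, met transversally by $\w{D}$ at one end. Let $r_i/b_i$, with $0<b_i<r_i$ coprime, be the continued fraction of this chain, read from that end. As $L\cdot D>0$, adjunction shows that $D$ has genus $0$, and we have
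$$\beta:=L\cdot D=2-\sum_i\Bigl(1-\frac1{r_i}\Bigr),\qquad D^2=\w{D}^2+\sum_i\frac{b_i}{r_i},\qquad L^2=\frac{\beta^2}{D^2},$$
where the last equality holds because $\rho_Y=1$. Moreover $K_S\cdot\w{D}\leq K_Y\cdot D<0$, so that $\w{D}^2\geq-1$.

If $j\geq3$, then $\beta\leq\frac12$ and $\beta\leq-1+\sum 1/r_i\leq D^2$, which gives $L^2\leq\frac12$, a contradiction. Hence $j\leq2$, and $R:=\pi^{-1}(D)$ is a chain. The Galois group of $\Bbbk$ either preserves each component of $R$, or contains an element reversing the chain.
\end{parg}

\begin{parg}
We exclude the second possibility. In that case $j=2$, $r_1=r_2=:r$ and $b_1=b_2=:b$. Then $\beta=2/r$ and $D^2=h/r$, where $h:=r\w{D}^2+2b$ is a positive integer. From $L^2=4/(rh)>1$ we get $h=1$ and $r\leq3$, and hence $r=3$, $b=2$, $\w{D}^2=-1$.

So the components of $R$ have self-intersections $-2,-2,-1,-2,-2$, and $Q:=\pi^*(3D)$ is the integral divisor with multiplicities $1,2,3,2,1$. We have $Q^2=-K_S\cdot Q=3$, thus $h^0(S,Q)\geq4$ by Riemann--Roch. Therefore at every point of $S$ some member of $|Q|$ has multiplicity at least $2$. Since $\pi^*L\cdot Q=3\beta=2$, we get $\ep(L)\leq1$, a contradiction.
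\end{parg}

\begin{parg}
Thus every component of $R$ is defined over $\Bbbk$. We contract $(-1)$-curves in the chain as long as there are any. The result is a smooth surface containing a chain of smooth curves of genus $0$, which still supports a divisor with positive self-intersection. Hence some component $\Gamma$ has $\Gamma^2\geq0$, and if $\Gamma^2=0$, then $\Gamma$ meets another component of the chain.

By Tsen's theorem $\Gamma\cong\pr^1_{\Bbbk}$. If $\Gamma^2>0$, we blow up $\Gamma^2$ distinct rational points of $\Gamma$. In either case we reach a surface on which $\Gamma^2=0$, and some curve defined over $\Bbbk$ has intersection $1$ with $\Gamma$. Then $|\Gamma|$ defines a fibration over $\pr^1_{\Bbbk}$ in curves of genus $0$, with a section. So $Y$ is rational over $\Bbbk$.\qedhere
\end{parg}
\end{proof}

\section{Bounding the volume}\label{secvol}
\noindent In this section we prove Th.~\ref{main}. We use two properties of $e_n$: the inequality $e_n\geq n-2$, and the following consequence of Th.~\ref{criterion}.

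\begin{parg}\label{use}
A normal projective variety of dimension $n-1$ over the function field of a complex curve is rational, if it has a non-klt complement of level greater than $e_n$.
\end{parg}

\subsection{Varieties which are not rationally connected}
\begin{proposition}\label{nonrc}
Assume that we are in Setting \ref{set}, with $n\geq3$ and $\ep(L)>e_n$. If $X$ is not rationally connected, then it is birational to $C\times\pr^{n-1}$ for some curve $C$.
\end{proposition}
\begin{proof}
Choose $\M=|mL|$ and a rational $\mu<1/m$ with $\mu s(\M)>e_n$. Set $\eta:=1-\mu m$ and $\Delta:=\eta E+\mu\M$, so that $-(K_X+\Delta)\sim_{\Q}\eta A$ is ample.

Since $X$ is klt and not rationally connected, it is not rationally chain connected \cite[Cor.~1.5]{HM}. Its maximal rationally chain connected fibration is a proper morphism $X^\circ\to Z$ on a dense open subset of $X$, with $\dim Z>0$, and a rational curve meeting a very general fiber is contained in that fiber \cite[\S IV.5]{K96}. On the other hand, as $-(K_X+\Delta)$ is ample, $X$ is rationally chain connected modulo $\Nklt(X,\Delta)$ \cite[Th.~1.2]{HM}. Thus every point of $X$ is joined to this locus by a chain of rational curves, and $\Nklt(X,\Delta)$ dominates $Z$.

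It follows that the generic fiber $F$ has positive dimension, and that $\eta(A+E)+\mu\M$ restricts to a non-klt complement on $F$, of level greater than $e_n\geq n-2$. By Th.~\ref{criterion} we have $\dim F=n-1$, and $F$ is rational by \ref{use}.
\end{proof}

\subsection{Large volume gives a pencil}
\begin{setting}\label{large}
We are in Setting \ref{set}, with $n\geq3$. The number $\delta\in(0,1]$ is rational, $\lambda:=\delta/(4n)$, and
$$\ep(L)\geq e_n+\delta,\qquad\vol(L)>\Bigl(\frac{n+3}{\lambda}\Bigr)^n.$$
We fix $\M=|mL|$ with $s(\M)/m>e_n+\delta/2$, and set $\mu:=(1-2\lambda)/m$. Since $e_n+\delta/2<n$, we have
$$\mu\, s(\M)>e_n\geq n-2.$$
\end{setting}

The following lemma carries the connectedness argument of \cite[\S 4]{Zh} one step further, from divisors to centers of codimension two.
\begin{lemma}\label{mobile}
Assume that we are in Setting \ref{large}. There is a dense open subset $U$ of the smooth locus of $X$ with the following property. If $m'L$ is Cartier, and $\N\subseteq|m'L|$ is a linear system with no fixed component through a point $x\in U$, then $\mult_x\N<nm'/\lambda$.
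\end{lemma}
\begin{proof}
As $\vol(\lambda L)>n^n$, there is an effective $\Delta_0\sim_{\Q}\lambda L$ with multiplicity at least $n$ at some smooth point $y$. Let $U$ be the set of smooth points outside $\Supp(\Delta_0+E)$ where $\M$ generates $s(\M)$-jets.

Suppose that $\mult_x\N\geq nm'/\lambda$. Let $c\leq1$ be the log canonical threshold of $\frac{\lambda}{m'}\N$ at $x$, and set $\Delta_1:=\frac{c\lambda}{m'}\N$. Let $Z$ be an lc center of $(X,\Delta_1)$ through $x$. It is contained in the base locus of $\N$, so $\dim Z\leq n-2$. Let $z\in Z$ be a general point; then $z\in U$ and $(X,\Delta_1)$ is lc at $z$.

On a log resolution, take a divisor with log discrepancy $0$ mapping onto $Z$. A component of its fiber over $z$ has codimension $\dim Z+1$ in the resolution, and lies in no other component of the crepant pull-back of $\Delta_1$. Blowing it up, we get a divisor $v$ with center $z$, whose log discrepancy for $(X,\Delta_1)$ is $\dim Z$. We have $\mu\, v(\M_z)\geq\mu s(\M)>\dim Z$. Hence, for a small rational $\eta>0$, the pair $(X,(1-\eta)\Delta_1+\mu\M_z)$ is not klt at $z$, while it is klt in a punctured neighbourhood of $z$.

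Now set $\theta:=\lambda(1-(1-\eta)c)>0$ and
$$\Delta:=\Delta_0+(1-\eta)\Delta_1+\mu\M_z+\theta E.$$
Then $-(K_X+\Delta)\sim_{\Q}\theta A$ is ample, and $\Nklt(X,\Delta)$ contains $y$ and the isolated point $z\neq y$. This contradicts Th.~\ref{conn}.
\end{proof}

To exploit this, we use the differentiation technique of Ein, K\"uchle and Lazarsfeld \cite{EKL}; see \cite{HK} for its use in constructing fibrations.
\begin{lemma}\label{pencil}
Assume that we are in Setting \ref{large}, and that $X$ is rationally connected. Then there are a linear pencil on $X$ whose general member $P$ is a prime divisor, and an effective $\Q$-divisor $R$, such that $\lambda L\sim_{\Q}3P+R$.
\end{lemma}
\begin{proof}
Let $m'$ be large and divisible, and set $b:=(n+3)m'/\lambda$. By the assumption on the volume, at every smooth point some member of $|m'L|$ has multiplicity at least $b$. After shrinking the open subset $U$ of Lemma \ref{mobile}, we can assume that $U$ is affine, and that there is a family of non-zero sections
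$$\sigma=(\sigma_x)_{x\in U}\in\Ol(U)\otimes H^0(X,m'L)$$
with $\mult_x\sigma_x\geq b$. As a section on $U\times X$, $\sigma$ vanishes to order at least $b$ along the diagonal. Among the components of its divisor which contain the diagonal, let $G$ be one with the largest multiplicity, and call this multiplicity $j$.

Consider the sections $\partial\sigma$, where $\partial$ runs over the differential operators on $U$ of order at most $j$. They vanish to order at least $b-j$ along the diagonal. A prime divisor containing the diagonal dominates the factor $X$, so some vector field on $U$ is generically transverse to it. Therefore the sections $\partial\sigma$ do not all vanish on such a divisor. It follows that, for general $x\in U$, the sections $(\partial\sigma)_x$ span a linear system with multiplicity at least $b-j$ at $x$, and with no fixed component through $x$. Lemma \ref{mobile} gives $b-j<nm'/\lambda$, namely $j>3m'/\lambda$.

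For general $x$, the fiber $G_x\subset X$ is an effective divisor through $x$, and $jG_x$ is contained in the divisor of $\sigma_x$. So $\lambda L-3G_x$ is $\Q$-linearly equivalent to an effective divisor. The divisors $G_x$ are not all equal, and they are linearly equivalent, because a resolution of $X$ has irregularity zero. Thus $|G_x|$ contains a pencil. We remove its fixed part, and take the Stein factorization of the associated rational map. The base is again $\pr^1$, and we get the required pencil.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proposition}\label{rational}
Assume that we are in Setting \ref{large}, and that $X$ is rationally connected. Then $X$ is rational.
\end{proposition}
\begin{proof}
Take the pencil of Lemma \ref{pencil}, and let $P_1,P_2,P_3$ be general members. We have
\begin{equation}\label{dec}
-K_X\sim_{\Q}3P+R+\lambda E+\lambda A+\mu\M.
\end{equation}
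Let $\Bbbk:=\C(\pr^1)$, let $P_\eta\subset X_{\Bbbk}$ be the generic member of the pencil, and let $F$ be its normalization. Then $\Bbbk(F)=\C(X)$ and $\mu s(\M_{|F})>e_n$. By \ref{use}, it is enough to complete $\mu\M_{|F}$ to a non-klt complement on $F$.

Suppose that the pencil has no base points. By \eqref{dec} and Th.~\ref{conn}, the non-klt locus of
$$(X,\,P_1+P_2+P_3+R+\lambda E+\mu\M)$$
is connected. It contains distinct fibers of $X\to\pr^1$, so it dominates $\pr^1$. Hence $R+\lambda E+\lambda A+\mu\M$ restricts to a non-klt complement on the generic fiber $F$.

Suppose instead that there are base points. As $X$ is $\Q$-factorial, the base locus $P_\eta\cap P_1$ has codimension $2$. We apply Lemma \ref{adj} to $S=P_\eta$ and $\Delta=P_1+P_2+R+\lambda E+\lambda A$. By \eqref{dec}, we get an effective $\Q$-divisor $B$ on $F$ with $K_F+B+\mu\M_{|F}\sim_{\Q}0$, and $B$ has a component with coefficient at least $1$. This is again a non-klt complement.
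\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
We can assume that we are in Setting \ref{set} and, by approximating $\delta$ from below, that $\delta$ is rational. If $X$ is not rationally connected, then $(i)$ holds by Prop.~\ref{nonrc}. If $X$ is rationally connected and $(ii)$ fails, then $(i)$ holds with $C=\pr^1$, by Prop.~\ref{rational}. In particular a rationally connected $X$ is either rational or of bounded volume, and the last statement follows from Lemma \ref{bounded}.
\end{proof}

\begin{remark}\label{improve}
The proof of Th.~\ref{main} works with $e_n$ replaced by any number in $[n-2,e_n]$ for which \ref{use} holds. We do not know whether \ref{use} holds with the value $n-2$ when $n\geq4$.
\end{remark}

\section{Bounding the genus}\label{secgenus}
\noindent In order to deduce Th.~\ref{borderline}, we need to control the curve $C$.

\begin{proposition}\label{genus}
Let $X$ be a normal projective variety of dimension $n\geq2$ with $\ep(-K_X)\geq n-1$. If $X$ is birational to $C\times\pr^{n-1}$, with $C$ a smooth projective curve, then $g(C)\leq1$.
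\end{proposition}

The idea is as follows. On a fiber $F$ over $C$, the anticanonical systems of $X$ are almost positive enough to create an isolated non-klt point. If $g(C)\geq2$, they are also non-klt elsewhere on $F$, with a fixed margin to spare. We spend this margin to create the isolated point, and reach a contradiction.

\begin{proof}
Suppose that $g(C)\geq2$. We can assume that we are in Setting \ref{set} and, after running a MMP, that $X$ has a Mori fiber space structure $X\to Z$. Since $X$ has rational singularities, the map $\pi\colon X\to C$ is a morphism, and it factors through $Z$. Let $F$ be a very general fiber of $\pi$. It is a terminal rational variety of dimension $d:=n-1$, and $L_{|F}=-K_F$.

For $mL$ Cartier with $|mL|\neq\emptyset$, let $\V_m$ be the restriction of $|mL|$ to $F$, and set $s_m:=s(\V_m)$. For $m$ sufficiently divisible, $s_m/m$ tends to a limit which is at least $d$.

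\begin{parg}\label{margin}
We show that for every sufficiently small rational $\gamma>0$, the pair $(F,\frac{1-\gamma}{m}\V_m)$ is not klt, for all $m$.

We use the following form of weak positivity (\cite[Th.~4.13]{Ca}, \cite[Th.~1.1]{Fu}). If $\Delta$ is effective, $(X,\Delta)$ is klt along the general fiber of $\pi$, and $K_X+\Delta$ is ample on that fiber, then $K_X+\Delta-\pi^*K_C$ is pseudo-effective. (On a log resolution, one applies the cited results to the positive, horizontal part of the crepant pull-back of $\Delta$.)

Let $H$ be a very ample divisor with $K_X+H$ ample. Since $\deg K_C>0$, the divisor $\gamma(K_X+H)-\pi^*K_C$ is not pseudo-effective for small $\gamma$. For $\Delta:=\frac{1-\gamma}{m}|mL|+\gamma|H|$ we have $K_X+\Delta\sim_{\Q}\gamma(K_X+H)$. So $(X,\Delta)$ is not klt along the general fiber, which is our claim.
\end{parg}

\begin{parg}\label{bigvol}
Suppose first that $Z=C$, so that $F$ is Fano. We show that $\vol(-K_F)>d^d$.

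Let $f\colon\w{F}\to F$ be a resolution. Since $F$ is terminal, \ref{margin} implies that $(\w{F},\frac1mf^*\V_m)$ is not klt. Hence the closed subset $\Sigma_m\subset\w{F}$ where $f^*\V_m$ has multiplicity at least $m$ is non-empty. We have $\Sigma_{jm}\subseteq\Sigma_m$ for every $j\geq1$, so all these subsets have a common point. Let $E_0$ be the exceptional divisor of its blow-up. Then $\V_m$ gives a subsystem of $|m(f^*(-K_F)-E_0)|$ for every $m$, and therefore $\vol(f^*(-K_F)-E_0)\geq d^d$. Subtracting a non-zero effective divisor from a nef and big divisor strictly decreases the volume \cite[Th.~A]{FKL}, and the claim follows.
\end{parg}

\begin{parg}
Still assuming $Z=C$, let $x\in F$ be very general. By \ref{bigvol} there is an effective $\Delta_1\sim_{\Q}-K_F$ with $t:=\mult_x\Delta_1>d$. Take $\gamma$ as in \ref{margin}, with $\gamma t<1$. Since $(1-\gamma)d+\gamma t>d$, there are $m$ and a positive rational $\gamma'<\gamma$ with $(1-\gamma)s_m/m+\gamma't\geq d$. Set
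$$\Delta:=\frac{1-\gamma}{m}(\V_m)_x+\gamma'\Delta_1.$$
Then $-(K_F+\Delta)\sim_{\Q}(\gamma-\gamma')(-K_F)$ is ample. The point $x$ is an isolated point of $\Nklt(F,\Delta)$, because $\mult_x\Delta\geq d$, while $\gamma'\Delta_1$ has multiplicity less than $1$ near $x$. By \ref{margin}, this locus also contains a base point of $\V_m$, which is different from $x$. This contradicts Th.~\ref{conn}.
\end{parg}

\begin{parg}\label{vertical}
Suppose now that $\dim Z\geq2$. A general fiber $G$ of $X\to Z$ is a terminal Fano variety with $\ep(-K_G)\geq n-1>\dim G$. Then $G$ is a projective space by \cite{LZ}, and necessarily $G\cong\pr^{n-2}$. As $F$ is rational, we get a fibration $h\colon F\to\pr^1$ with general fiber $G\cong\pr^{d-1}$.

The restriction of $\V_m$ to $G$ has degree $md$, and generates $s_m$-jets at a general point. Joining an arbitrary point of $G$ to a general one by a line, as in \cite[\S 5]{Zh}, we see that this restriction has multiplicity at most $md-s_m$ everywhere. So if $s_m/m>d-1$, then $\Nklt(F,\frac1m\V_m)$ does not dominate $\pr^1$.
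\end{parg}

\begin{parg}
Fix $\gamma<1$ as in \ref{margin}. Choose a rational $\beta>0$ such that $(F,\frac{\beta}{\gamma}h^*u)$ is klt for every $u\in\pr^1$; in particular $\beta<1$. Then choose a rational $\eta>0$ with $\eta\leq\gamma^2$ and $\eta d<\beta$, and finally $m$ such that
$$\frac{s_m}{m}>d-1\qquad\text{and}\qquad(1-\eta)\frac{s_m}{m}+\beta\geq d.$$
By \ref{margin} there is a divisor $v$ over $F$ whose log discrepancy $a(v)$ for $F$ satisfies $a(v)\leq\frac{1-\gamma}{m}v(\V_m)$. By \ref{vertical}, its center lies in a fiber $G_0=h^*u_0$. Let $x\in F$ be a general point, $G_x$ the fiber through $x$, and consider the (not necessarily effective) divisor
$$\Delta:=\frac{1-\eta}{m}(\V_m)_x+\eta E_{|F}+\beta G_x-\beta G_0.$$
Then $-(K_F+\Delta)\sim_{\Q}\eta A_{|F}$ is ample, and $x$ is an isolated non-klt point of $(F,\Delta)$. Since $\beta v(G_0)<\gamma a(v)$, the log discrepancy of $v$ for $(F,\Delta)$ is at most
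$$a(v)\Bigl(1-\frac{1-\eta}{1-\gamma}+\gamma\Bigr)\leq0.$$
\end{parg}

\begin{parg}
Let $W\to F$ be a log resolution on which $v$ is a divisor, and let $\Delta_W$ be the crepant pull-back of $\Delta$. Write $\lfloor\Delta_W\rfloor=T-N$, with $T$ and $N$ effective and without common components. Then $T$ is the disjoint union of a non-zero divisor $T_x$ over $x$, and of a divisor $T'$ having $v$ as a component. Every component of $N$ is exceptional over $F$, or is the transform of a component of $G_0$.

By Kawamata--Viehweg vanishing $H^1(W,N-T)=0$, so there is a section of $\Ol_W(N)$ which agrees with the canonical section on $T_x$, and vanishes on $T'$. It is a non-zero rational function $\varphi$ on $F$, with poles only along $G_0$, and with $v(\varphi)>0$. Being regular on $F\smallsetminus G_0$, $\varphi$ is the pull-back of a regular function on $\pr^1\smallsetminus\{u_0\}$. Since the center of $v$ lies in $G_0$, this function vanishes at $u_0$, and hence is zero. This contradiction concludes the proof.\qedhere
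\end{parg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{borderline}]
If $n=2$, then $X$ is birational to $C\times\pr^1$, because $-K_X$ is big. If $n\geq3$, then $n-1>e_n$, so by Th.~\ref{main} either $X$ belongs to a birationally bounded set, or it is birational to $C\times\pr^{n-1}$. By Prop.~\ref{genus} we have $g(C)\leq1$, and such products form a bounded family.
\end{proof}

\section{Examples}\label{examples}
\noindent In this section we prove Th.~\ref{sharp}. To recognize a factor of the intermediate Jacobian which is not the Jacobian of a curve, we use a finite group of automorphisms, following an idea of Beauville \cite{Be}.

\begin{example}\label{ex}
Let $p=6r-1$ be a prime, with $r\geq2$. In $\pr(1,1,2r,3r-1,3r)$, with coordinates $t_0,t_1,x,y,z$, consider the hypersurface $X_p$ of degree $6r$ given by
$$z^2=t_0t_1y^2+x^3+t_0t_1^p+t_0^{p+1}.$$
Its affine cone is singular exactly along $t_0=x=z=t_1(y^2+t_1^{p-1})=0$. Away from the origin, $w:=t_1(y^2+t_1^{p-1})+t_0^p$ is a local coordinate along this curve, together with $t_0,x,z$, and the equation reads $z^2=x^3+t_0w$. So the punctured cone has canonical singularities. The action of $\C^*$ is free outside $\{t_0=t_1=0\}$, which has codimension $2$ in the cone. Hence $X_p$ is a klt Fano $3$-fold, and if $H$ is the class of $\Ol(1)$, we have
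$$-K_{X_p}=(2r+1)H,\qquad H^3=\frac{1}{r(3r-1)}.$$
\end{example}

\begin{lemma}\label{sesh}
We have $\ep(-K_{X_p})=\frac{6r+3}{6r-2}=1+\frac{5}{p-1}$.
\end{lemma}
\begin{proof}
Let $q\in X_p$ be a general point, and $S=\{t_1=ct_0\}$ the member of $|H|$ through $q$. In the chart $t_0=1$, $S$ is the smooth affine cubic $z^2=cy^2+x^3+c^p+1$. Its closure in $\pr^3$ has just two singular points, of type $A_2$, so it contains finitely many lines. Hence the tangent plane at $q$ cuts an integral cubic, with a double point at $q$.

The equation of this plane extends to a linear combination of $t_0^{3r}$, $t_0^rx$, $t_0y$ and $z$, in which $z$ appears. It defines a curve $T\in|3rH_{|S}|$, which does not contain the irreducible curve $S\cap\{t_0=0\}=\{z^2=x^3\}$. So $T$ is integral, and
$$\frac{H\cdot T}{\mult_qT}=\frac{3}{2(3r-1)}.$$
Let $C\neq T$ be another irreducible curve through $q$. If $C\not\subset S$, then $H\cdot C\geq\mult_qC$. If $C\subset S$, then $3rH\cdot C=T\cdot C\geq2\mult_qC$. Since $r\geq2$, we have $\frac{3}{2(3r-1)}\leq\frac{2}{3r}\leq1$, so $T$ computes the Seshadri constant.
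\end{proof}

Let $U\subset X_p$ be the chart $t_0=1$, that is, the smooth hypersurface
$$U=\{z^2=ty^2+x^3+t^p+1\}\subset\A^4.$$
The cyclic group $G:=\mu_3\times\mu_p$ acts on $U$ by $(\omega,\zeta)\cdot(t,x,y,z)=(\zeta^2t,\omega x,\zeta^{-1}y,z)$. For a representation $V$ of $\mu_p$, we denote by $V'$ the invariant complement of $V^{\mu_p}$. We identify the characters of $\mu_p$ with their weights in $\mathbb{Z}/p$.

\begin{lemma}\label{hodge}
There is a $G$-equivariant smooth projective compactification $W$ of $U$ such that:
\begin{enumerate}[(1)]
\item $H^3(W,\Q)'$ is the faithful irreducible rational representation of $G$, of dimension $2(p-1)$;
\item the two $\mu_3$-eigenspaces of $H^{2,1}(W)'$ have dimensions $2r$ and $4r-2$, and the weights of $\mu_p$ on the first one are $1,3,5,\dotsc,4r-1$;
\item the weight $-1$ does not occur in $H^{2,1}(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
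The five monomials in the equation of $U$ are the vertices of a simplex, so the equation is non-degenerate for its Newton polytope. The positive orthant lies in the normal cone at the vertex $1$. Hence there is a smooth projective toric compactification of $\A^4$ whose fan refines the normal fan. The closure $W$ of $U$ is smooth, and meets each torus orbit in the hypersurface defined by the monomials of the corresponding face.

If a weight vector takes its minimum on both $1$ and $t^p$, then it lies in the positive orthant. So, for an orbit outside $\A^4$, the face omits $t^p$ or omits $1$. The corresponding stratum of $W$ is then stable under the one-parameter subgroup acting on $(t,x,y,z)$ with weights $(2,0,-1,0)$, respectively $(6,2p,3p-3,3p)$. Both subgroups contain $\mu_p$, which therefore acts trivially on the cohomology with compact supports of the stratum. The same holds for $U\cap\{t=0\}$. Setting $U^\circ:=U\smallsetminus\{t=0\}$ and using Poincar\'e duality, we get $H^3(W)'\cong H^3(U^\circ)'$.

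Now put $t=s^2$, $u=z+sy$, $v=z-sy$. Then $U^\circ$ is the quotient of
$$\w{U}:=\{uv=x^3+s^{2p}+1,\ s\neq0\}$$
by the involution $\iota$ which changes the sign of $s$ and exchanges $u$ and $v$. The group $G$ acts on $\w{U}$ by $(x,s)\mapsto(\omega x,\zeta s)$, fixing $u$ and $v$. Let $\Gamma^\circ\subset\A^1\times\C^*$ be the curve $x^3+s^{2p}+1=0$, and $\Gamma$ its smooth compactification. The points of $\Gamma\smallsetminus\Gamma^\circ$ are fixed by $\mu_p$, so $H^1(\Gamma^\circ)'=H^1(\Gamma)'$.

The divisor $\{u=0\}\subset\w{U}$ is isomorphic to $\Gamma^\circ\times\A^1$, and $\mu_p$ acts trivially on the cohomology of its complement $\C^*\times\A^1\times\C^*$. So the Gysin map gives an isomorphism of Hodge structures
$$\gamma_u\colon H^1(\Gamma)'(-1)\longrightarrow H^3(\w{U})',$$
and in the same way $\{v=0\}$ gives an isomorphism $\gamma_v$. The divisor $\{uv=0\}$ is the pull-back of $\Gamma^\circ$, hence $\gamma_u+\gamma_v$ factors through $H^3(\A^1\times\C^*)=0$. Thus $\iota^*\gamma_u=\gamma_v\iota^*=-\gamma_u\iota^*$. We conclude that $H^3(W)'$ is, up to Tate twist, the part of $H^1(\Gamma)'$ which is anti-invariant under $s\mapsto-s$.

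A basis of holomorphic forms on $\Gamma$ is given by $s^{j-1}ds/x^i$, with $i\in\{1,2\}$ and $0<j<2pi/3$. Such a form has character $\omega^{-i}\zeta^j$, and it contributes to $H^{2,1}(W)'$ exactly when $j$ is odd and $j\neq p$. For $i=1$ we get $j=1,3,\dotsc,4r-1$. For $i=2$ we get the $4r-2$ odd numbers $j\leq8r-3$ different from $p$. None of these is congruent to $-1$ modulo $p$, so we have (2) and (3). There are $6r-2=p-1$ forms in all, and their characters are faithful, which gives (1).
\end{proof}

\begin{lemma}\label{nojac}
The intermediate Jacobian $J(W)$ has an indecomposable principally polarized factor, of dimension at least $p-1$, which is not the Jacobian of a curve.
\end{lemma}
\begin{proof}
The $3$-fold $W$ is rationally connected, being birational to a klt Fano variety \cite{HM}. Thus $J(W)$ is a principally polarized abelian variety, and $G$ permutes its indecomposable factors. If $\mu_p$ moved a factor, then $H^{2,1}(W)$ would contain the regular representation of $\mu_p$, against Lemma \ref{hodge}(3). So $\mu_p$ preserves every factor.

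A factor on which $\mu_p$ acts non-trivially contributes at least $p-1$ to the dimension of $H^3(W,\Q)'$. Hence there are at most two such factors, and $\mu_3$ preserves each of them. By Lemma \ref{hodge}(1) there is exactly one, say $J_0$, and $\dim J_0\geq p-1$.

Suppose that $J_0$ is the Jacobian of a curve $C$. Since $G$ has odd order, by the Torelli theorem its action on $J_0$ comes from an action on $C$. In $H^1(C,\C)'$ every faithful character of $G$ occurs once, and no other character occurs. By the Chevalley--Weil formula, a faithful character has multiplicity $2g(C/G)-2+b$, where $b$ is the number of branch points of $C\to C/G$. An abelian cover cannot have $b=1$, so $C/G\cong\pr^1$ and $b=3$. Moreover $H^1(C/\mu_3)=H^1(C/G)=0$, thus $C/\mu_3\cong\pr^1$, and this curve is branched over two of the three points.

Therefore the triple cover $C\to\pr^1$ is branched along one free orbit of $\mu_p$, with equal local monodromies, and possibly at the two fixed points. So $C$ has an equation
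$$x^3=\tau^a(\tau^p+1),\qquad a\in\{0,1,2\},$$
where $\mu_3$ acts on $x$ and, up to an automorphism of $\mu_p$, an element $\xi\in\mu_p$ acts by $(\tau,x)\mapsto(\xi^3\tau,\xi^ax)$. One $\mu_3$-eigenspace of $H^{1,0}(C)$ is spanned by the forms $\tau^{j-1}d\tau/x$ with $0<3j-a<p$. Its set of weights is
$$S_a:=\{k\,|\,0<k<p,\ k\equiv-a\bmod 3\},$$
and the other eigenspace of $H^{1,0}(C)'$ has dimension $p-1-|S_a|$. We have $|S_0|=|S_1|=2r-1$ and $|S_2|=2r$. Since $r\geq2$, Lemma \ref{hodge}(2) forces $a=2$, and shows that $\{1,3,\dotsc,4r-1\}$ is obtained from $S_2$ by multiplication with a unit of $\mathbb{Z}/p$. But $S_2$ is stable under $k\mapsto-k$, while $\{1,3,\dotsc,4r-1\}$ contains $1$ and not $-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Th.~\ref{sharp}]
We take the $3$-folds of Example \ref{ex}; their Seshadri constants are computed in Lemma \ref{sesh}. By Clemens and Griffiths \cite[\S 3]{CG}, the indecomposable factors of the intermediate Jacobian which are not Jacobians of curves are birational invariants of smooth projective rationally connected $3$-folds. So by Lemma \ref{nojac} every smooth projective model of $X_p$ has $b_3\geq2(p-1)$. There are infinitely many primes $p\equiv5\bmod6$, whereas the members of a birationally bounded set have smooth projective models with bounded Betti numbers.
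\end{proof}

\end{document}
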